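\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\vv}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\Alt}{\mathrm{Alt}\,}
\newcommand{\Ce}{C_{\mathrm{eff}}}
\newcommand{\YY}{\mathsf{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Velocities and Correlation Functions for Weight Two Hamiltonians of Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every Hermitian quasi-primary vector of weight two in a unitary vertex operator algebra defines a chiral Hamiltonian, in general an interacting one. We show that its extreme velocities, its vacuum 2-point functions and, in the rational case, its free energy are computed exactly from the Riccati equation $\dot y=-y^2$ in the Griess algebra. The moments of the Virasoro spectral measure are explicit sums over permutations. For the chiral SYK model this gives exact formulas for any number $N$ of fermions and a proof of the predicted large $N$ limits.
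\end{abstract}

\section{Introduction}
A unitary Vertex Operator Algebra (VOA) $V$ describes a chiral Conformal Field Theory whose energy density is the Virasoro vector $\omega$. All excitations then travel at one velocity, and the correlation functions of $\omega$ obey a closed recursion, which Hurley and Tuite \cite{HT} solve at genus zero and one by sums over graphs. However, any Hermitian quasi-primary vector $x$ of weight two is the density of a local scale invariant Hamiltonian. These are the marginal interactions of a chiral theory such as a quantum Hall edge.

If $x$ is a linear combination of commuting Virasoro vectors, as for a chiral Luttinger liquid \cite{W}, then each component moves at its own velocity. In general the modes of $x$ generate fields of higher weight and no such decomposition exists. An example is the chiral Sachdev--Ye--Kitaev (SYK) model, which Lian, Sondhi and Yang \cite{LSY} bosonized for $N\le 6$ fermions and found, by Schwinger--Dyson methods, to be chaotic for $N\to\infty$. We prove here that the extreme velocities and the vacuum 2-point functions can nevertheless be found exactly, for every unitary VOA and every $x$. The same is true of the free energy when $V$ is rational.

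In Section~\ref{sec:zero} we consider the equation
\[
\dot y=-y^2,\qquad y(0)=x,
\]
in the Griess algebra, which is finite dimensional, commutative and in general not power associative. Theorem~\ref{thm:vel} states that the best constants in
\[
v_-L_0\le x_0\le v_+L_0,
\]
on $V$ or on any irreducible unitary module, are given by its blow-up times: $y(t)$ exists precisely when $1+tv_\pm>0$. Theorem~\ref{thm:two} computes the time dependent 2-point functions from a finite system of linear equations along $y(t)$. For $\omega$ the answer is a positive measure $\rho$ on $[v_-,v_+]$. In Theorem~\ref{thm:perm} we express its moments as sums over permutations, and show that the extreme eigenvalues of $x_0$ on $V_n$ are asymptotic to $nv_\pm$.

In Section~\ref{sec:one} we pass to genus one for rational $V$. Theorem~\ref{thm:cardy} is a Cardy formula, valid whenever $v_->0$, in which the central charge $C$ is replaced by $2\int v^{-1}d\rho$. It also shows that the high temperature energy current depends on $C$ alone, as predicted on physical grounds in \cite{KF}, \cite{Ki}. Section~\ref{sec:syk} treats the chiral SYK model and proves the large $N$ formulas of \cite{LSY} for the velocities, the vacuum Green function and the free energy. The Appendix contains two operator estimates. We do not diagonalize $x_0$, and we do not compute correlation functions at three or more non-collinear spacetime points.

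The Riccati equation has appeared in two related settings. After a change of variable it is the flow on affine-Virasoro space of Giveon, Halpern, Kiritsis and Obers \cite{GHKO}. Its Taylor coefficients occur in the modular transformation of chiral deformations, obtained order by order in the coupling by Dijkgraaf \cite{D} and by Ashok, Sengupta, Sudhakar and Watts \cite{ASSW}. Convergent transformation laws on associative and Jordan subalgebras of the Griess algebra are due to Miyamoto \cite{Mi} and to Krauel and Miyamoto \cite{KM}. The new ingredient here is the identification of the global behaviour of the flow with the spectrum of the Hamiltonian. This is what gives results at arbitrary coupling.

\section{Genus Zero Correlation Functions and Velocities}\label{sec:zero}
\subsection{Unitary vertex operator algebras}
We follow \cite{FLM}, \cite{DL}, \cite{CKLW}. Let $(V,Y,\vv,\omega)$ be a simple unitary VOA of central charge $C>0$, with $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$. It has an antilinear involution $\theta$ and a positive definite Hermitian form, linear in the second argument, with $\la\vv,\vv\ra=1$ and
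\begin{equation}\label{inv}
\la b,Y(\theta a,z)b'\ra=\la Y(e^{zL_1}(-z^{-2})^{L_0}a,z^{-1})b,b'\ra ,
\end{equation}
where $z$ is treated as real. We have $V_0=\mathbb{C}\vv$ and $L_1V_1=0$. Throughout, $M$ is an irreducible unitary module, possibly $V$ itself. Its weight spaces $M_r$ are finite dimensional, with $r\in h_M+\mathbb{Z}_{\ge0}$ and $h_M\ge0$.

The \emph{Griess algebra} is the real vector space
\[
B=\{x\in V_2:\ L_1x=0,\ \theta x=x\},\qquad x\cdot y=\tfrac14\left(x_{(1)}y+y_{(1)}x\right).
\]
We write $x^2=x\cdot x$, $(x,y)=\la x,y\ra$ and $|x|^2=(x,x)$. For $x\in B$ put $x_n=x_{(n+1)}$, so that $x_{-n}$ is the adjoint of $x_n$. Skew-symmetry gives
\begin{equation}\label{skew}
x_1y=-y_1x,\qquad x_0y-y_0x=L_{-1}x_1y,\qquad x_{-1}x=L_{-1}x^2 .
\end{equation}
In particular $L_1x_0x=x_1x=0$, so $B$ is closed under the product. The unit is $\omega$, with $(\omega,\omega)=C/2$. The form $(x\cdot y,u)$ is totally symmetric, because $x_0$ is symmetric and $B$ is orthogonal to $L_{-1}V_1$. The commutator formula yields
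\begin{align}
[x_m,x_n]&=(m-n)(x^2)_{m+n}+\tfrac16(x,x)(m^3-m)\delta_{m,-n},\label{xx}\\
[L_m,x_n]&=(m-n)x_{m+n}+\tfrac16(x,\omega)(m^3-m)\delta_{m,-n}.\label{Lx}
\end{align}
Thus an idempotent $e\in B$ is a Virasoro vector of central charge $2(e,e)$.

\subsection{The Riccati flow}
For $x\in B$ let $y(t)=\varphi_t(x)$ be the solution of
\[
\dot y=-y^2,\qquad y(0)=x,
\]
and let $I(x)\subset\mathbb{R}$ be its maximal interval of existence. The flow is real analytic and satisfies $\varphi_s\varphi_t=\varphi_{s+t}$ and $\varphi_t(\lambda x)=\lambda\varphi_{\lambda t}(x)$. For $t\in I(x)$ define an invertible operator $A(t)$ on each weight space of $M$ by
\begin{equation}\label{A}
\dot A(t)=-y(t)_0A(t),\qquad A(0)=1 .
\end{equation}
The commuting derivations $L_{-1}$ and $x_{-1}$ generate translations in space and in time. The time dependent vertex operator is the formal series
\[
Y(a;z,w)=e^{wx_{-1}}Y(a,z)e^{-wx_{-1}}.
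\]

\begin{proposition}\label{prop:A}
Write $y=y(t)$ and $A=A(t)$. Then
\begin{enumerate}[(i)]
\item $A^{-1}y_{-1}A=x_{-1}$;
\item $A\omega=\omega-2ty+t^2y^2$;
\item $Y(a;z,tz)=A^{-1}Y(Aa,z)A$, as power series in $t$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The derivative of the left side is $A^{-1}\left([y_0,y_{-1}]-(y^2)_{-1}\right)A$, which vanishes by \eqref{xx}.

(ii) By \eqref{skew} and \eqref{xx},
\[
2y_1y^2=[y_1,y_0]y=(y^2)_1y=-y_1y^2 .
\]
Hence $y_1y^2=0$ and $y_0y^2=2y\cdot y^2$. The derivative of $\omega-2ty+t^2y^2$ is therefore
\[
-2y+4ty^2-2t^2y\cdot y^2=-y_0(\omega-2ty+t^2y^2),
\]
in agreement with \eqref{A}.

(iii) Call the right side $F(t)$. We have $[y_0,Y(b,z)]=Y(y_0b,z)+z[y_{-1},Y(b,z)]$, so (i) gives $\dot F=z[x_{-1},F]$. The left side has the same initial value and obeys the same equation.
\end{proof}
By (iii), every $n$-point function at points of the spacetime line $w=tz$ is an ordinary genus zero $n$-point function of the vectors $A(t)a_1,\ldots,A(t)a_n$.

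\subsection{The extreme velocities}
For $x\in B$ define
\[
H_x=x_{-1}+2x_0+x_1,\qquad D_x=\tfrac12(x_1-x_{-1}).
\]
Under the Cayley transform, and up to normalization, $H_x$ is the integral of the field $x$ over the real line and $D_x$ is its first moment. Thus $H_x$ is the Hamiltonian on the line and $H_\omega$ is the momentum. The operator $D_x$ is skew-symmetric, and \eqref{xx} and \eqref{Lx} give
\begin{equation}\label{DH}
[D_x,H_x]=H_{x^2},\qquad [D_x,H_\omega]=H_x .
\end{equation}

Let $M^\infty$ be the completion of $M$ in the norms $\|\psi\|_k=\|(L_0+1)^k\psi\|$, $k\ge0$. We prove two facts in the Appendix.
\begin{itemize}
\item The operators $x_0$ and $x_{\pm1}$ have norm at most $K|x|(r+1)$ on $M_r$, for some $K$.
\item For a continuous path $y(t)$ in $B$, the equation $\dot\psi=-D_{y(t)}\psi$ has a solution in $M^\infty$ taking any given value at any given time.
\end{itemize}
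Along a solution we write $\la T\ra_t=\la\psi(t),T\psi(t)\ra$. For the constant path $\omega$, the relations $[D_\omega,2x_0]=x_1+x_{-1}$ and $[D_\omega,x_1+x_{-1}]=2x_0$ give
\begin{equation}\label{dil}
\la 2x_0\pm(x_1+x_{-1})\ra_t=e^{\pm t}\la 2x_0\pm(x_1+x_{-1})\ra_0 .
\end{equation}

\begin{proposition}\label{prop:pos}
The following are equivalent: (i) $x_0\ge0$ on $M$; (ii) $x_0$ is bounded below on $M$; (iii) $H_x\ge0$ on $M^\infty$.
\end{proposition}
\begin{proof}
Clearly (i) implies (ii). By \eqref{dil}, $\la H_x\ra_0=\lim_{t\to\infty}4e^{-t}\la x_0\ra_t$. Since $\|\psi(t)\|$ is constant, (ii) implies (iii). Finally $\la\psi,H_x\psi\ra=2\la\psi,x_0\psi\ra$ for homogeneous $\psi$, so (iii) implies (i).
\end{proof}

Applying this to $K|x|\omega\pm x$, we see that there are finite optimal constants $v_-(x)\le v_+(x)$ such that
\begin{equation}\label{vdef}
v_-(x)L_0\le x_0\le v_+(x)L_0\quad\text{on }M .
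\end{equation}
They are also the optimal constants in $v_-H_\omega\le H_x\le v_+H_\omega$, that is, the extreme ratios of energy to momentum. We call them the \emph{extreme velocities}.

For example, let $\omega=\sum e_i$ for nonzero idempotents with $e_i\cdot e_j=0$ when $i\ne j$, and let $x=\sum v_ie_i$. Then
\begin{equation}\label{ex}
\varphi_t(x)=\sum_i\frac{v_i}{1+tv_i}\,e_i ,
\end{equation}
and this exists as long as every $1+tv_i$ is positive. A general $x$ has no such spectral decomposition, but its extreme velocities behave in the same way.

\begin{thm}\label{thm:vel}
For every $x\in B$, with $v_\pm=v_\pm(x)$,
\[
I(x)=\{t\in\mathbb{R}:\ 1+tv_->0,\ 1+tv_+>0\},\qquad
v_\pm(\varphi_t(x))=\frac{v_\pm}{1+tv_\pm}.
\]
In particular, $v_\pm(x)$ are independent of $M$ and are determined by the algebra $B$.
\end{thm}
\begin{proof}
Let $y(t)=\varphi_t(x)$ and let $\dot\psi=-D_{y(t)}\psi$. By \eqref{DH},
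\[
\frac{d}{dt}\la H_{y}\ra_t=\la[D_y,H_y]-H_{y^2}\ra_t=0,\qquad
\frac{d}{dt}\la H_\omega\ra_t=\la H_y\ra_t .
\]
For real $\alpha,\beta$ and $t\in I(x)$ it follows that
\[
\la\alpha H_\omega+\beta H_{y(t)}\ra_t=\la\alpha H_\omega+(\alpha t+\beta)H_x\ra_0 .
\]
Either $\psi(0)$ or $\psi(t)$ may be prescribed, so one of these two operators is nonnegative exactly when the other is. By Proposition~\ref{prop:pos},
\begin{equation}\label{cone}
\alpha L_0+\beta y(t)_0\ge0\quad\Longleftrightarrow\quad
\alpha(1+tv)+\beta v\ge0\ \text{ for }v=v_-,v_+ .
\end{equation}
The left condition holds for $\beta=\pm1$ and large $\alpha$. Thus $\alpha(1+tv)\ge|v|$, which forces $1+tv>0$. Dividing the right condition in \eqref{cone} by $1+tv$ gives the formula for $v_\pm(y(t))$.

It remains to show that the solution cannot end sooner. The function $\max|v_\pm|$ is a seminorm on $B$. If it vanishes at $u$ then $u_0=0$ on $M$. Hence all $u_m$ vanish by \eqref{Lx}, and $(u,u)=0$ by \eqref{xx} with $m=-n=1,2$. So it is a norm. The formula for $v_\pm(y(t))$ now shows that $y(t)$ remains bounded as $t$ approaches any point where $1+tv_\pm>0$. Such a point is not an endpoint of $I(x)$.

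Finally, $v_\pm(x+\lambda\omega)=v_\pm+\lambda$. For $\lambda\gg0$ the left endpoint of $I(x+\lambda\omega)$ is $-1/(v_++\lambda)$, which determines $v_+$. Also $v_-(x)=-v_+(-x)$.
\end{proof}

Thus $x_0\ge0$ if and only if $\varphi_t(x)$ exists for all $t\ge0$. We also obtain a sharp energy bound which is uniform over all unitary VOAs.

\begin{corollary}
Let $C_{\min}$ be the least central charge of a nonzero idempotent of $B$. For all $x\in B$ and every $M$,
\[
\pm x_0\le\sqrt{2/C_{\min}}\;|x|\,L_0\le 2|x|\,L_0 ,
\]
and the constant $\sqrt{2/C_{\min}}$ is optimal.
\end{corollary}
\begin{proof}
Let $\mu>0$ be the maximum of $(u,u^2)$ on the unit sphere. A maximizer satisfies $u^2=\mu u$, so $u/\mu$ is an idempotent of norm $1/\mu$. Every nonzero idempotent $e$ has $1/|e|\le\mu$. Hence $\mu=\sqrt{2/C_{\min}}$. Since $\left|\frac{d}{dt}|y|\right|\le\mu|y|^2$, the flow exists for $\mu|x||t|<1$, and Theorem~\ref{thm:vel} gives $|v_\pm|\le\mu|x|$. Equality holds for $v_+$ at $x=u/\mu$. Lastly, a unitary highest weight Virasoro module of positive central charge has central charge at least $1/2$ \cite{FQS}.
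\end{proof}

\subsection{The 2-point functions}
Define a positive definite Hermitian form on $M$ by
\[
\{a,b\}=\la e^{L_1}a,e^{L_1}b\ra .
\]
For $a\in V_h$ and $b\in V_k$, \eqref{inv} identifies it with the genus zero 2-point function:
\begin{equation}\label{2pt}
\la\vv,Y(\theta a,z)b\ra=(-1)^hz^{-h-k}\{a,b\}.
\end{equation}
For $u\in B$ we have $e^{L_1}u_{-1}e^{-L_1}=H_u$ and $e^{L_1}u_0e^{-L_1}=u_0+u_1$. Therefore
\begin{equation}\label{ward}
\{u_{-1}a,b\}=\{a,u_{-1}b\}=\{u_0a,b\}+\{a,u_0b\},
\end{equation}
and $v_-L_{-1}\le x_{-1}\le v_+L_{-1}$ with respect to $\{\,,\}$.

\begin{thm}\label{thm:two}
Let $x\in B$ and $a\in M_h$ with $h>0$. There is a unique finite positive measure $\rho_a$ on $[v_-,v_+]$ such that
\begin{equation}\label{stj}
\int\frac{d\rho_a(v)}{(1+tv)^{2h}}=\{A(t)a,A(t)a\}\qquad\text{for all }t\in I(x).
\end{equation}
For $M=V$ the time dependent 2-point function is
\begin{equation}\label{green}
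\la\vv,Y(\theta a;z,w)a\ra=(-1)^h\int\frac{d\rho_a(v)}{(z+vw)^{2h}},
\end{equation}
expanded in powers of $w/z$.
\end{thm}
\begin{proof}
Let $(2h)_k=2h(2h+1)\cdots(2h+k-1)$. Define a linear functional on real polynomials by $\ell(v^k)=\{a,x_{-1}^ka\}/(2h)_k$. Repeated use of \eqref{ward} with $u=\omega$ gives
\begin{equation}\label{mom}
\{a,L_{-1}^jx_{-1}^ka\}=(2h)_{j+k}\,\ell(v^k).
\end{equation}
For a real polynomial $p=\sum_{k=0}^dp_kv^k$ put $a_p=\sum_kp_kL_{-1}^{d-k}x_{-1}^ka$. Then
\begin{equation}\label{ap}
\begin{aligned}
\{a_p,a_p\}&=(2h)_{2d}\,\ell(p^2),\\
\{a_p,(\alpha L_{-1}+\beta x_{-1})a_p\}&=(2h)_{2d+1}\,\ell\left((\alpha+\beta v)p^2\right).
\end{aligned}
\end{equation}
Thus $\ell(pp')$ is a nonnegative bilinear form for which multiplication by $v$ is symmetric and lies between $v_-$ and $v_+$. By the spectral theorem, $\ell$ is integration against a positive measure $\rho_a$ on $[v_-,v_+]$.

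By \eqref{A}, \eqref{ward} and Proposition~\ref{prop:A}(i), for every $b\in M$,
\[
\frac{d}{dt}\{Aa,Ab\}=-\{Aa,y_{-1}Ab\}=-\{Aa,Ax_{-1}b\}.
\]
Hence the Taylor series of $\{Aa,Aa\}$ at $0$ is
\[
\sum_{k\ge0}\frac{(-t)^k}{k!}\{a,x_{-1}^ka\}=\sum_{k\ge0}\frac{(2h)_k}{k!}(-t)^k\int v^kd\rho_a .
\]
Both sides of \eqref{stj} are real analytic on $I(x)$ by Theorem~\ref{thm:vel}, so they agree there. The moments determine $\rho_a$. The same series and \eqref{2pt} give \eqref{green}.
\end{proof}

The 2-point function of two different vectors follows by polarization, after applying a power of $L_{-1}$ to make their weights equal. By \eqref{mom}, replacing $x$ by $\alpha\omega+\beta x$ pushes $\rho_a$ forward under $v\mapsto\alpha+\beta v$.

\begin{remark}
The same measure describes the unitary dynamics. By \eqref{mom}, the $k$th moment of $sH_\omega+tH_x$ in the vector $e^{L_1}a$ is $(2h)_k\int(s+tv)^kd\rho_a$. So $M$ consists of analytic vectors, and this operator is essentially self-adjoint by Nelson's theorem. Since $(2h)_k$ are the moments of a Gamma distribution, for quasi-primary $a$ and all real $s,t$ we obtain
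\[
\la a,e^{i(sH_\omega+tH_x)}a\ra=\int\frac{d\rho_a(v)}{(1-is-itv)^{2h}} .
\]
\end{remark}

\subsection{Permutations and the Virasoro measure}
We call $\rho=\rho_\omega$ the \emph{Virasoro measure} of $x$. Its mass is $C/2$. To describe its moments, write $x$ down $k\ge1$ times and number the $k-1$ gaps. For a permutation $\pi\in\Sigma_{k-1}$ let $x_\pi\in B$ be the product obtained by multiplying across the gaps in the order $\pi(1),\ldots,\pi(k-1)$. Define
\[
x^{[k]}=\frac{1}{(k-1)!}\sum_{\pi\in\Sigma_{k-1}}x_\pi .
\]
Thus $x^{[1]}=x$, $x^{[2]}=x^2$, $x^{[3]}=x\cdot x^2$ and $x^{[4]}=\frac23x\cdot(x\cdot x^2)+\frac13x^2\cdot x^2$. Sorting the permutations by the last gap used gives $(k-1)x^{[k]}=\sum_{j=1}^{k-1}x^{[j]}\cdot x^{[k-j]}$. Hence, for small $t$,
\begin{equation}\label{series}
\varphi_t(x)=\sum_{k\ge1}(-t)^{k-1}x^{[k]} .
\end{equation}

\begin{thm}\label{thm:perm}
For every $x\in B$ the following hold.
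\begin{enumerate}[(i)]
\item For $k\ge1$,
\[
\int v^kd\rho(v)=\frac{1}{(k-1)!}\sum_{\pi\in\Sigma_{k-1}}(x_\pi,\omega).
\]
\item The least and greatest points of the support of $\rho$ are $v_-$ and $v_+$.
\item If $\lambda_n^-$ and $\lambda_n^+$ are the least and greatest eigenvalues of $x_0$ on $V_n$, then $\lambda_n^\pm/n\to v_\pm$ as $n\to\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Put $G(t)=(y(t),\omega)$. Then $G'=-(y,y)$, $G''=2(y,y^2)$ and $G'''=-6(y^2,y^2)$. On $B$ the forms $\{\,,\}$ and $(\,,)$ agree, so Proposition~\ref{prop:A}(ii) gives
\begin{align*}
\{A\omega,A\omega\}&=\tfrac12C-4tG-6t^2G'-2t^3G''-\tfrac16t^4G'''
=\frac16\frac{d^3}{dt^3}\left(\tfrac12Ct^3-t^4G\right)\\
&=\tfrac12C+\sum_{k\ge1}\binom{k+3}{3}(-t)^k(x^{[k]},\omega),
\end{align*}
by \eqref{series}. Comparison with \eqref{stj} for $h=2$ proves (i). By analyticity it follows that
\begin{equation}\label{G}
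(\varphi_t(x),\omega)=\int\frac{v\,d\rho(v)}{1+tv},\qquad t\in I(x).
\end{equation}

(ii) After adding a multiple of $\omega$ to $x$ we may assume $v_+>0$. Differentiating \eqref{G} gives $|y(t)|^2=\int v^2(1+tv)^{-2}d\rho$. By Theorem~\ref{thm:vel} this is unbounded as $t$ decreases to $-1/v_+$. So $v_+$ lies in the support. For $v_-$ replace $x$ by $-x$.

(iii) We first show that, for $a,b\in V_h$ with $h\ge1$,
\begin{equation}\label{lim}
\lim_{n\to\infty}\frac{\la L_{-1}^{n-h}a,L_{-1}^{n-h}b\ra}{n!\,(n-1)!}=\frac{\{a,b\}}{(2h-1)!}.
\end{equation}
Descendants under $L_{-1}$ of quasi-primary vectors of different weights are orthogonal for both forms. We may therefore take $a=L_{-1}^{h-k}a'$ and $b=L_{-1}^{h-k}b'$, with $a',b'$ quasi-primary of weight $k\ge1$. Then
\[
\la L_{-1}^{n-h}a,L_{-1}^{n-h}b\ra=\frac{(n-k)!\,(n+k-1)!}{(2k-1)!}\la a',b'\ra,\qquad
\{a,b\}=\frac{(2h-1)!}{(2k-1)!}\la a',b'\ra ,
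\]
which gives \eqref{lim}.

Now let $a\ne0$ and $\psi_n=L_{-1}^{n-h}a\in V_n$. We have
\[
x_0\psi_n=L_{-1}^{n-h}x_0a+(n-h)L_{-1}^{n-h-1}x_{-1}a .
\]
Using \eqref{lim} in weights $h$ and $h+1$, and then \eqref{ward}, we find
\[
\lim_{n\to\infty}\frac{\la\psi_n,x_0\psi_n\ra}{n\la\psi_n,\psi_n\ra}
=\frac{\{L_{-1}a,x_{-1}a\}}{2h(2h+1)\{a,a\}}
=\frac{\{a,x_{-1}a\}}{\{a,L_{-1}a\}} .
\]
For the vector $a=\omega_p$ of \eqref{ap} this equals $\int vp^2d\rho\big/\int p^2d\rho$. By (ii) and polynomial approximation, it can be made arbitrarily close to $v_+$ or to $v_-$. Together with \eqref{vdef} this proves (iii).
\end{proof}

In the example \eqref{ex} we obtain $2\rho=\sum C_i\delta_{v_i}$, where $C_i$ is the central charge of $e_i$. In general $2\rho$ distributes the central charge over velocities. Applying \eqref{G} to $\varphi_s\varphi_t=\varphi_{s+t}$ shows that the Virasoro measure of $\varphi_t(x)$ is the image of $\rho$ under $v\mapsto v/(1+tv)$.

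\section{Genus One Partition Functions}\label{sec:one}
In this section $V$ is also rational and $C_2$-cofinite, and its irreducible modules $M^0=V,M^1,\ldots,M^d$ are assumed to be unitary. Examples include lattice VOAs, affine VOAs at positive integer level and the Moonshine module \cite{DL}.

\subsection{Elliptic functions and $n$-point functions}
Let $\Phi(z_1,\ldots,z_n;\tau)$ be meromorphic on $\mathbb{C}^n\times\mathbb{H}$, with periods $1,\tau$ in each $z_a$. Suppose that it depends only on the differences $z_a-z_b$ and has poles only where some difference is a period. Li and Zhou define a regularized integral $[\Phi]$ over the $n$th power of $E_\tau=\mathbb{C}/(\mathbb{Z}+\mathbb{Z}\tau)$, each factor having area one. We need the following properties.

\begin{proposition}[\cite{LZ1}, \cite{LZ2}]\label{prop:LZ}
The integral $[\Phi]$ is linear in $\Phi$. It is invariant under permutations of the variables and under automorphisms of $E_\tau$. It is a polynomial in $\YY=-\pi/\mathrm{Im}\,\tau$ with coefficients holomorphic in $\tau$. Its constant term is the average, over the $n!$ orderings, of the integrals of $\Phi$ along $n$ disjoint horizontal cycles. Moreover
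\begin{equation}\label{hae}
\partial_{\YY}[\Phi]=-\sum_{a<b}\Big[\Res_{z_a=z_b}(z_a-z_b)\Phi\Big].
\end{equation}
\end{proposition}
Equation \eqref{hae} is Theorem~1.1 of \cite{LZ2} when $\Phi$ is rational in the functions $\wp(z_a-z_b)$, $\wp'(z_a-z_b)$, $E_4$ and $E_6$. By base change, any $\Phi$ as above is a finite combination of functions of this kind with coefficients meromorphic in $\tau$. So the general case follows by linearity.

We next recall Zhu's genus one $n$-point functions \cite{Z}:
\[
F_j(a_1,z_1;\ldots;a_n,z_n;\tau)=\Tr_{M^j}\Big(\prod_{k=1}^nY(e^{2\pi iz_kL_0}a_k,e^{2\pi iz_k})\;e^{2\pi i\tau(L_0-C/24)}\Big).
\]
They extend to functions of the above type, symmetric in the pairs $(a_k,z_k)$. Their expansion at $z_1=z_2$ is obtained by inserting $Y[a_1,2\pi i(z_1-z_2)]a_2$ at $z_2$, where
\[
Y[a,z]=Y(e^{zL_0}a,e^z-1)=\sum_n a[n]z^{-n-1}.
\]
For $u\in B$ the vector $\tilde u=u-\frac1{12}(u,\omega)\vv$ has square bracket weight two, and
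\begin{equation}\label{sq}
\tilde u[1]\tilde u=u_{(1)}u+\tfrac12u_{(2)}u-\tfrac16u_{(3)}u=2\,\widetilde{u^2}.
\end{equation}
When every $a_k$ equals $\tilde u$, Zhu's modular invariance theorem states that
\begin{equation}\label{S}
F_j(z_1/\tau,\ldots,z_n/\tau;-1/\tau)=\tau^{2n}\sum_kS_{jk}F_k(z_1,\ldots,z_n;\tau),
\end{equation}
where the matrix $S$ is independent of $n$ and $u$. Under our assumptions $S_{j0}>0$ \cite{DJX}.

\subsection{Inversion of the positive cone}
The set $\Omega=\{x\in B:v_-(x)>0\}$ is an open convex cone containing $\omega$. For $x\in\Omega$ define
\[
Z_j(x)=\Tr_{M^j}\exp\left(-2\pi\left(x_0-\tfrac1{12}(x,\omega)\right)\right),\qquad
x^\#=\omega-\varphi_1(x-\omega).
\]
For $u\in B$, the operator $e^{-2\pi(x_0+iu_0)}$ has norm at most $e^{-2\pi v_-(x)r}$ on $M^j_r$. Since the characters converge, $Z_j$ extends holomorphically to $\Omega+iB$.

Theorem~\ref{thm:vel} shows that $1\in I(x-\omega)$ and that
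\begin{equation}\label{vinv}
v_\pm(x^\#)=1/v_\mp(x).
\end{equation}
Thus $x\mapsto x^\#$ is a real analytic map of the whole of $\Omega$ to itself. In the example \eqref{ex} it sends $\sum v_ie_i$ to $\sum v_i^{-1}e_i$. The Taylor expansion at $\omega$ of the next identity is the weight two case of the transformation laws of \cite{D}, \cite{ASSW}. We derive it from Proposition~\ref{prop:LZ} and then continue it to all of $\Omega$.

\begin{proposition}\label{prop:dual}
$Z_j(x)=\sum_kS_{jk}Z_k(x^\#)$ for all $x\in\Omega$.
\end{proposition}
\begin{proof}
Let $T_{j,n}(u)=[F_j(\tilde u,z_1;\ldots;\tilde u,z_n;\tau)]$, a homogeneous polynomial of degree $n$ in $u$. Form the formal series
\[
T_j(u)=\sum_{n\ge0}\frac{(2\pi i)^n}{n!}T_{j,n}(u).
\]
By \eqref{hae} and \eqref{sq}, $\partial_{\YY}T_{j,n}=-n(2\pi i)^{-2}\partial_{u^2}T_{j,n-1}$, where $\partial_{u^2}$ is the derivative along the vector field $u^2$. Hence $\partial_{\YY}T_j=-(2\pi i)^{-1}\partial_{u^2}T_j$, and so
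\[
T_j(u)=T_j^0\left(\varphi_{\YY/2\pi i}(u)\right).
\]
Here $T_j^0$ is the constant term in $\YY$, and $\varphi$ is the formal series \eqref{series}.

Integration along horizontal cycles extracts zero modes. Hence at $\tau=i$ the series $T_j^0(iu)$ is the Taylor series of $Z_j(\omega+u)$. At this point $\YY/2\pi i=i/2$, and $\varphi_{i/2}(2iw)=2i\varphi_{-1}(w)$. So $T_j(2iw)$ is the Taylor series of $Z_j(\omega+2\varphi_{-1}(w))$.

Multiplication by $i$ is an automorphism of $E_i$. Therefore \eqref{S} gives $T_j(u)=\sum_kS_{jk}T_k(-u)$ at $\tau=i$. It follows that, for small $w\in B$,
\[
Z_j(\omega+2\varphi_{-1}(w))=\sum_kS_{jk}Z_k(\omega-2\varphi_1(w)).
\]
The vectors $x=\omega+2\varphi_{-1}(w)$ fill a neighbourhood of $\omega$, and
\[
x^\#=\omega-2\varphi_2\varphi_{-1}(w)=\omega-2\varphi_1(w).
\]
The identity thus holds near $\omega$. Both of its sides are real analytic on the connected set $\Omega$.
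\end{proof}

\subsection{The Cardy formula and the energy current}
For $x\in\Omega$ define
\begin{equation}\label{ceff}
\Ce(x)=2(x^\#,\omega)=2\int\frac{d\rho(v)}{v},
\end{equation}
where the second equality is \eqref{G} for $x-\omega$ at $t=1$. By \eqref{skew} we have the continuity equation $[x_{-1},Y(x,z)]=\partial_zY(x^2,z)$, so $x^2$ is the energy current.

\begin{thm}\label{thm:cardy}
For every $x\in\Omega$ there is $\delta>0$ such that, as $\beta\to0^+$,
\begin{equation}\label{cardy}
\Tr_{M^j}\,e^{-\beta x_0}=\exp\left(\frac{\pi^2\Ce(x)}{6\beta}-\frac{\beta(x,\omega)}{12}\right)\left(S_{j0}+O(e^{-\delta/\beta})\right).
\end{equation}
Moreover, independently of $x$,
\begin{equation}\label{hall}
\lim_{\beta\to0^+}\beta^2\,\frac{\Tr_{M^j}\left((x^2)_0\,e^{-\beta x_0}\right)}{\Tr_{M^j}\,e^{-\beta x_0}}=\frac{\pi^2C}{6}.
\end{equation}
\end{thm}
\begin{proof}
Put $u=(\beta x/2\pi)^\#$. By \eqref{ceff}, $(u,\omega)=\pi\Ce(x)/\beta$. Proposition~\ref{prop:dual} gives
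\[
\Tr_{M^j}\,e^{-\beta x_0}=e^{-\beta(x,\omega)/12}\,e^{\pi(u,\omega)/6}\sum_kS_{jk}\Tr_{M^k}\,e^{-2\pi u_0}.
\]
By \eqref{vinv}, $u_0\ge2\pi L_0/(\beta v_+(x))$ on every $M^k$. The only weight zero vectors in $\bigoplus_kM^k$ are the multiples of $\vv$, and $u_0\vv=0$. This proves \eqref{cardy}.

The functions $x\mapsto\beta\log\Tr_{M^j}e^{-\beta x_0}$ are convex on $\Omega$ and converge to the differentiable function $\pi^2\Ce/6$. Hence their derivatives converge, and the limit in \eqref{hall} equals $-\frac{\pi^2}{6}\partial_{x^2}\Ce(x)$. The Virasoro measure of $\varphi_t(x)$ is the image of $\rho$ under $v\mapsto v/(1+tv)$, so $\Ce(\varphi_t(x))=\Ce(x)+tC$. Thus $\partial_{x^2}\Ce(x)=-C$.
\end{proof}

Dividing \eqref{hall} by the circumference $2\pi$ gives the thermal Hall current $\pi C/(12\beta^2)$.

\section{The Chiral SYK Model}\label{sec:syk}
\subsection{Four-fermion interactions}
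Let $V$ be the even part of the vertex operator superalgebra of $N$ Hermitian free fermions $\psi^1,\ldots,\psi^N$. It has $C=N/2$ and satisfies the hypotheses of Section~\ref{sec:one}. The odd part is an irreducible unitary module. The Griess algebra consists of the vectors $\sigma(b)+\hat q$, where
\[
\sigma(b)=\frac12\sum_{i,j}b_{ij}\psi^i_{-3/2}\psi^j_{-1/2}\vv,\qquad
\hat q=\sum_{i<j<k<l}q_{ijkl}\psi^i_{-1/2}\psi^j_{-1/2}\psi^k_{-1/2}\psi^l_{-1/2}\vv,
\]
for a real symmetric matrix $b$ and a real antisymmetric tensor $q$. We have $\omega=\sigma(1)$. Put
\[
P(q)_{ij}=\sum_{k,l,m}q_{iklm}q_{jklm},\qquad R(q)_{ijkl}=\sum_{m,n}q_{ijmn}q_{klmn}.
\]
Let $\mathrm{Alt}$ denote antisymmetrization, and let $bq$ denote the action of $b$ on the first index of $q$. Wick's theorem gives
\begin{equation}\label{wick}
\sigma(b)^2=\sigma(b^2),\qquad \sigma(b)\cdot\hat q=\widehat{\Alt bq},\qquad
\hat q^{\,2}=\tfrac16\sigma(P(q))+\kappa\,\widehat{\Alt R(q)}.
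\end{equation}
The last two terms come from triple and double contractions. The coefficient $\frac16$ is fixed by $(\hat q^{\,2},\omega)=(\hat q,\hat q)$, and $\kappa$ is an absolute constant whose value we do not need.

Theorems~\ref{thm:vel}, \ref{thm:two}, \ref{thm:perm} and \ref{thm:cardy} apply with the product \eqref{wick} for every $N$. For instance, write $\varphi_t(x)=\sigma(b(t))+\hat q(t)$. On the weight $\frac12$ space $\hat q_0$ vanishes and $\sigma(b)_0=b/2$. So the Green function of the fermion $a=\psi^1_{-1/2}\vv$ is given by
\begin{equation}\label{ferm}
\int\frac{d\rho_a(v)}{1+tv}=\|A(t)a\|^2,\qquad \dot A=-\tfrac12b(t)A .
\end{equation}

\subsection{The large $N$ limit}
Fix $g>0$ and let $J_{ijkl}$, $i<j<k<l$, be independent centred Gaussians of variance $6g^2/N^3$. The chiral SYK model is $x=\omega+\hat J$. The coupling constant of \cite{LSY} is $2\pi g$.

\begin{thm}
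As $N\to\infty$ the following limits hold in probability, with weak convergence for measures:
\[
v_\pm(x)\to1\pm g,\qquad \frac2C\,\rho\to\frac12(\delta_{1-g}+\delta_{1+g}),\qquad
\rho_a\to\frac{\mathbf{1}_{|v-1|<g}\,dv}{\pi\sqrt{g^2-(v-1)^2}} .
\]
With probability tending to one, $x_0$ is unbounded below if $g>1$, and $x\in\Omega$ if $g<1$. In the latter case $\Ce(x)/C\to1/(1-g^2)$.
\end{thm}
\begin{proof}
Let $\|q\|_{(1)}$ and $\|q\|_{(2)}$ be the operator norms of $q$ as an $N\times N^3$ and as an $N^2\times N^2$ matrix. Define
\[
\|\sigma(b)+\hat q\|_*=\|b\|_{\mathrm{op}}+\|q\|_{(1)}+\|q\|_{(2)} .
\]

\textbf{Step 1.} We show that $\|u^2\|_*\le K\|u\|_*^2$ with $K$ independent of $N$. The first two products in \eqref{wick} are immediate, and $\|P(q)\|_{\mathrm{op}}=\|q\|_{(1)}^2$. Up to its symmetries, $R(q)$ can be regarded as a matrix in three ways.
\begin{itemize}
\item With indices $(i|jkl)$ it is a composition of norm at most $\|q\|_{(1)}\|q\|_{(2)}$.
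\item With indices $(ij|kl)$ it has norm at most $\|q\|_{(2)}^2$.
\item With indices $(ik|jl)$ it is $\sum_{m,n}(q^{mn}\otimes1)(1\otimes q^{mn})$, where $q^{mn}=(q_{ijmn})_{ij}$. By Cauchy--Schwarz this has norm at most $\|P(q)\|_{\mathrm{op}}$.
\end{itemize}
This proves the bound. By polarization, squaring is Lipschitz on $\|\cdot\|_*$-bounded sets, uniformly in $N$.

\textbf{Step 2.} We show that $\|\hat J\|_*$ is bounded and $\|\hat J^{\,2}-g^2\omega\|_*\to0$ in probability. Let $\xi,\xi'$ be unit vectors and $X,X'$ antisymmetric matrices of Hilbert--Schmidt norm one. Consider
\[
\sum J_{ijkl}X_{ij}X'_{kl},\qquad \sum P(J)_{ij}\xi_i\xi'_j,\qquad \sum R(J)_{ijkl}X_{ik}X'_{jl}.
\]
The first is a centred Gaussian of variance $O(N^{-3})$. The second has mean $6g^2\xi\cdot\xi'+O(1/N)$. The third has mean $O(1/N)$, because $\mathrm{tr}\,X=0$ and
\[
\mathbb{E}R(J)_{ijkl}=\frac{6g^2(N-2)(N-3)}{N^3}(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).
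\]
The second and third are quadratic forms in $J$ with operator norm $O(1)$ and squared Hilbert--Schmidt norm $O(N^3)$. For a quadratic form $Q$ in independent centred Gaussians of variance $s^2$, the Hanson--Wright inequality \cite{RV} bounds the probability of a deviation $\epsilon$ from the mean by
\[
2\exp\left(-c\min\left\{\frac{\epsilon^2}{s^4\|Q\|_{\mathrm{HS}}^2},\frac{\epsilon}{s^2\|Q\|_{\mathrm{op}}}\right\}\right),
\]
with $c>0$ absolute. So each of the three sums deviates by $\epsilon$ with probability at most $2e^{-c_\epsilon N^3}$.

The unit spheres involved have $\frac14$-nets of size $e^{O(N^2)}$, and the norm of a bilinear form is at most twice its maximum on such nets. The deviations therefore tend to zero uniformly in $\xi,\xi',X,X'$. In particular $\|J\|_{(2)}\to0$ and $\|P(J)-6g^2\|_{\mathrm{op}}\to0$, so $\|J\|_{(1)}$ is bounded. Step~1 then gives $\|\Alt R(J)\|_{(1)}\to0$. The norm $\|\Alt R(J)\|_{(2)}$ need only be tested on antisymmetric matrices, so it tends to zero by the second estimate of Step~1 and the bound on the third sum. The claim follows from \eqref{wick}.

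\textbf{Step 3.} Fix $0<T<1/g$. For $|t|\le T$ put
\[
f(t)=\frac{\hat J-tg^2\omega}{1-t^2g^2},\qquad\text{so that}\qquad
\dot f+f^2=\frac{\hat J^{\,2}-g^2\omega}{(1-t^2g^2)^2}.
\]
By Steps 1 and 2 and Gronwall's inequality, $\varphi_t(\hat J)$ exists on $[-T,T]$ with probability tending to one, and $\|\varphi_t(\hat J)-f(t)\|_*\to0$ uniformly there. Since $T$ is arbitrary, Theorem~\ref{thm:vel} gives $|v_\pm(\hat J)|\le g+o(1)$.

The normalized Virasoro measure of $\hat J$ has mean zero and second moment $\mathrm{tr}\,P(J)/6N\to g^2$. In view of the bound on its support, it converges to $\frac12(\delta_{-g}+\delta_g)$. Hence $v_\pm(\hat J)\to\pm g$.

In \eqref{ferm} for $\hat J$ we have $b(t)\to-tg^2/(1-t^2g^2)$ in operator norm. Therefore
\[
\int\frac{d\rho_a(v)}{1+tv}\to\frac{1}{\sqrt{1-t^2g^2}},
\]
which is the same transform of the arcsine law on $[-g,g]$. As the supports are bounded, the measures converge. Adding $\omega$ translates all velocities by one. The final statements follow from Proposition~\ref{prop:pos} and \eqref{ceff}.
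\end{proof}

\appendix
\section{Energy Bounds}
Linear energy bounds are classical for Virasoro vectors, e.g.\ \cite{CKLW}. We need them for all of $B$. The use of a commutator to improve an energy bound, as in \eqref{tel} below, is a standard device; see \cite{CTW}.

\subsection{The evolution equation}
\begin{proposition}\label{prop:ev}
Let $y(t)$ be a continuous path in $B$ on a compact interval $I$, and suppose that $y(t)_{-1}$ has norm at most $K(r+1)$ on each $M_r$. For $t_0\in I$ and $\psi\in M^\infty$ there is a $C^1$ solution $\psi(t)\in M^\infty$ of $\dot\psi=-D_{y(t)}\psi$ with $\psi(t_0)=\psi$. It satisfies $\|\psi(t)\|=\|\psi\|$ and $\|\psi(t)\|_k\le e^{K_k|t-t_0|}\|\psi\|_k$, where $K_k$ depends only on $K$ and $k$.
\end{proposition}
\begin{proof}
Let $\Pi_n$ project onto the weights at most $n$. Solve the finite dimensional equation $\dot\chi=-\Pi_nD_{y(t)}\chi$ with $\chi(t_0)=\Pi_n\psi$. Writing $\chi_r$ for the component in $M_r$, we have
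\[
\frac{d}{dt}\|\chi\|_k^2=\sum_r\left((r+2)^{2k}-(r+1)^{2k}\right)\mathrm{Re}\,\la\chi_{r+1},y_{-1}\chi_r\ra .
\]
This vanishes for $k=0$. In general its absolute value is at most $2K_k\|\chi\|_k^2$, with $K_k$ independent of $n$. So $\chi$ and $\dot\chi$ are bounded in every norm, uniformly in $n$ and $t$.

The weight spaces are finite dimensional, so bounded subsets of $M^\infty$ are relatively compact. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly in every norm. The limit solves the integral form of the equation and obeys the stated bounds.
\end{proof}

For $x\in B$ and $\psi\in M_r$, \eqref{xx} gives $\|x_{-1}\psi\|^2=\|x_1\psi\|^2+2\la\psi,(x^2)_0\psi\ra$. The operator $x_1$ on $M_r$ is adjoint to $x_{-1}$ on $M_{r-1}$. By induction,
\begin{equation}\label{tel}
\left\|x_{-1}|_{M_r}\right\|^2\le2\sum_{s\le r}\left\|(x^2)_0|_{M_s}\right\| .
\end{equation}
For $x=\omega$ the right side is at most $2(r+1)^2$. So Proposition~\ref{prop:ev} applies to the constant path $\omega$.

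\subsection{Linear bounds in weight two}
\begin{proposition}
There is a constant $K$ such that $x_0$ and $x_{\pm1}$ have norm at most $K|x|(r+1)$ on $M_r$, for all $x\in B$ and all $r$. Consequently Proposition~\ref{prop:ev} applies to every continuous path in $B$.
\end{proposition}
\begin{proof}
Let $\nu(r)$ be the maximum of $\|x_0|_{M_r}\|$ over $|x|=1$. By \eqref{tel} it suffices to show that $\nu(r)=O(r+1)$.

We begin with a quadratic bound. Let $\psi\in M_r$ be a unit vector and let $m=r-h_M+1$. For $u\in B$ we have $u_m\psi=0$, so
\[
0\le\|u_{-m}\psi\|^2=2m\la\psi,(u^2)_0\psi\ra+\tfrac16(u^2,\omega)(m^3-m).
\]
By the inverse function theorem there is $\epsilon>0$ such that $\omega\pm\epsilon x$ is a square for every unit vector $x$. Substituting these for $u^2$ gives $\nu(r)=O((r+1)^2)$. With \eqref{tel}, this shows that $x_0$ and $x_{\pm1}$ act continuously on $M^\infty$, which is all that \eqref{dil} requires.

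Now suppose that $\nu(r)\le\Lambda(r+1)^\alpha$ for all $r$, where $1\le\alpha\le2$. Put $\alpha'=(\alpha+1)/2$ and $\gamma=\max_{|x|=1}|x^2|$. By \eqref{tel}, for $|x|=1$,
\[
\left\|x_{-1}|_{M_r}\right\|\le\sqrt{2\gamma\Lambda}\,(r+1)^{\alpha'} .
\]
Let $\psi(t)$ be the solution of $\dot\psi=-D_\omega\psi$ starting at a unit vector $\psi\in M_r$. By \eqref{dil} and Jensen's inequality,
\begin{align*}
2\sinh(1)\,|\la\psi,x_0\psi\ra|=|\la x_1+x_{-1}\ra_1|
&\le2\sqrt{2\gamma\Lambda}\,\la(L_0+1)^{\alpha'}\ra_1\\
&\le2\sqrt{2\gamma\Lambda}\,\|\psi(1)\|_1^{\alpha'}
\le2\sqrt{2\gamma\Lambda}\,e^{2K_1}(r+1)^{\alpha'} .
\end{align*}
Thus $\nu(r)\le K'\sqrt{\Lambda}\,(r+1)^{\alpha'}$, with $K'$ independent of $\Lambda$ and $\alpha$. Under iteration the exponents tend to $1$ and the constants tend to $K'^2$. Hence $\nu(r)\le K'^2(r+1)$.
\end{proof}

\end{document}
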